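\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Sharp product set growth in mapping class groups and in products of
hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ act uniformly properly on a product of $r$ hyperbolic spaces of finite
asymptotic dimension. We show that if $A$ and $B$ are any finite subsets of
$G$ with $|AB|\le K|B|$ then $A$ is covered by $O(K(\log 2K)^{r-1})$ cosets of
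boundedly many nilpotent subgroups, which depend only on $B$. The bound is
best possible for every $r$, including the power of the logarithm. It applies
to mapping class groups, right-angled Artin groups, Coxeter groups and
hyperbolic groups, and with metabelian subgroups it holds in every finitely
generated subgroup of $SL(2,\C)$. We deduce that such a group $G$ either fails
to have Helfgott type growth because of a large centraliser, or has it for
every exponent $\delta<1$. We also answer a question of Button by giving a
group which has Helfgott type growth, but not with $\delta=1$.
\end{abstract}

\section{Introduction}

If $A$ and $B$ are finite non-empty subsets of a group then $|AB|$ lies
between $|B|$ and $|A||B|$, and one expects it to fall well short of the upper
value only for an algebraic reason. In abelian groups this is the subject of
the theorems of Kneser and Freiman. In an arbitrary group, Breuillard, Green
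and Tao \cite{bgt} showed that $|A^3|\le K|A|$ forces $A$ into boundedly many
cosets of a virtually nilpotent subgroup, but their proof does not say how the
bound depends on $K$. In $GL(n,\C)$ it can be taken to be a power of $K$ by
\cite{bgtlin} (see also \cite{ps}), following work of Helfgott \cite{hlf} and
Chang \cite{cha}. These arguments do not identify the correct exponent.

Exact exponents are known for groups close to free groups. Following Button
\cite{but}, a group has {\bf Helfgott type growth} with exponent $\delta>0$ if
there is $c>0$ such that $|A^3|\ge c|A|^{1+\delta}$ whenever
$\langle A\rangle$ is not virtually nilpotent. Razborov \cite{raz} obtained
every $\delta<1$ for free groups and Safin \cite{saf} reached the optimal
value $\delta=1$. This was carried over to free products and limit groups in
\cite{but}, and to hyperbolic groups by Delzant and Steenbock \cite{ds}. For
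mapping class groups, Kerr \cite{ker} proved growth with some positive
exponent for symmetric sets $A$ such that no finite index subgroup of
$\langle A\rangle$ has infinite centre. Wan and Yang \cite{wy} have related
results for proper actions on products of hyperbolic spaces.

These growth theorems need at least three factors and a hypothesis on
$\langle A\rangle$. They do not describe sets of small doubling, or sets
generating $F_2\times\Z$, a subgroup present in nearly all mapping class
groups. Lower bounds for a product of two sets do follow from the rapid decay
property \cite{sap}, and Saks and Yehuda \cite{sy} recently showed that
$|AB|\ge c|A||B|/(n+k+1)$ when $A$ and $B$ lie in the balls of radius $n$ and
$k$ of a hyperbolic group. Here, however, the loss depends on word length,
which the size of a set does nothing to control.

In this paper we give a sharp estimate for the product of two arbitrary finite
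sets in the following groups.

\begin{defn}
A group $G$ is in the class $\HH_r$ if it has a finite index subgroup $G_0$
acting by isometries on geodesic hyperbolic spaces $X_1,\ldots ,X_r$ of finite
asymptotic dimension, such that the action on the product is {\bf uniformly
proper}. This means that for every $\rho$ there is $N$ such that, for any
points $x_i\in X_i$, at most $N$ elements $g\in G_0$ satisfy
$d(x_i,gx_i)\le\rho$ for all $i$.
\end{defn}

Hyperbolic groups are in $\HH_1$ and cocompact lattices in a product of $r$
rank one groups are in $\HH_r$. Every mapping class group, right-angled Artin
group and finitely generated Coxeter group is in some $\HH_r$. We do not ask
that the actions on the separate factors be acylindrical.

Our main result is Corollary \ref{main}. For $G$ in $\HH_r$ there is a
constant $C$ such that every finite $B\subseteq G$ determines at most $C$
nilpotent subgroups with the following property: any finite $A$ with
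$|AB|\le K|B|$ is covered by at most
\[CK(\log 2K)^{r-1}\]
left cosets of these subgroups. (Logarithms are to base 2.) No relation
between the sizes of $A$ and $B$ is assumed. For each $r$ the bound is
attained, up to the constant, by a direct product of $r$ free groups. In
mapping class groups the subgroups can be taken to be abelian.

In particular, if $m$ is the largest number of elements of $A$ in one coset of
a nilpotent subgroup then for all $B$ we have
\[|AB|\ge\frac{|A||B|}{Cm\,(\log (2|A|/m))^{r-1}}.\]
So for $r=1$ concentration in a coset is the only thing that stops $|AB|$ from
having the order of $|A||B|$, which appears to be new even for free groups. It
also follows that a set of tripling $K$ lies in $CK(\log 2K)^{r-1}$ cosets of
a single nilpotent subgroup. All these statements hold in any finitely
generated subgroup of $SL(2,\C)$, discrete or not, with metabelian in place of
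nilpotent and with $r$ and $C$ depending on the group.

We then return to the first two questions of \cite{but}, which ask whether
Helfgott type growth can hold without holding for $\delta=1$, and whether it
can fail when all centralisers are small. For $G$ in $\HH_r$ we show that
centralisers are the only obstruction, and that in their absence
$|A^3|\ge c|A|^2/(\log 2|A|)^{2r}$ unless $\langle A\rangle$ is virtually
nilpotent. This extends Razborov's theorem to some lattices of higher rank,
such as the irreducible cocompact lattices in $PSL(2,\R)^r$. On the other hand
we answer the first question with a countable group that has Helfgott type
growth for $\delta=1/7$ but for no $\delta>1/2$.

The main result is proved in Section 2. Section 3 treats mapping class groups,
subgroups of $SL(2,\C)$, groups acting on trees and triple products. Section 4
contains the examples and some questions.

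\section{Product growth in products of hyperbolic spaces}

We start with one geodesic space $X$ on which a group $G$ acts by isometries.
The Gromov product $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$ satisfies
$(x|y)_w+(w|y)_x=d(w,x)$. If $X$ is hyperbolic then (see \cite{bh} Chapter
III.H) there is $\kappa>0$ such that for all points $w,x,y,z$:
\begin{itemize}
\item[(H1)] $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\kappa$;
\item[(H2)] if $\gamma,\gamma'$ are geodesics from $w$ to $x,y$ then
$d(\gamma(t),\gamma'(t))\le\kappa$ for $0\le t\le (x|y)_w$.
\end{itemize}
Finite asymptotic dimension is used only through the following consequence:
\begin{itemize}
\item[(H3)] there are $D,M$ and a partition of $X$ into parts of diameter at
most $D$, such that any set of diameter at most $11\kappa$ meets at most $M$
parts.
\end{itemize}
Fix a base point $o$, write $|x|=d(o,x)$ and $(x|y)=(x|y)_o$, and choose a
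geodesic $\gamma_x$ from $o$ to each $x$. In such expressions a group element
$g$ stands for the point $go$. When we count, it is always group elements that
are counted.

Suppose that many translates $gB$ lie in a set $Z$ which is not much bigger
than $B$. We will mark boundedly many geodesic segments, in terms of $B$
alone, so that for each $g$ many pairs of geodesics from $o$ to $gB$ separate
along the image under $g$ of a marked segment. This replaces the step in
\cite{saf}, \cite{but} and \cite{ds} which finds large subsets without
cancellation. We then show that $Z$ has few places where such separation can
occur, and that the place determines $g$ up to sliding along the segment.
Periodic words play no part, which is why the factors need not be acylindrical.

\begin{lem}\label{net}
For any finite $B\subseteq G$ and $0<\epsilon<1$ there is a set
$\Pi\subseteq X$ with $|\Pi|\le 1/\epsilon$ such that all but at most
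$3\epsilon|B|^2$ pairs $(b,b')\in B\times B$ satisfy $(b|b')_q\le 2\kappa$ for
some $q\in\Pi$.
\end{lem}
\begin{proof}
Put $B_0=B$. While $|B_j|\ge\epsilon|B|$, choose $b_j\in B_j$ and $t\ge 0$,
with $t$ as large as possible, such that $E_j=\{b\in B_j:(b|b_j)\ge t\}$ has
at least $\epsilon|B|$ elements. Put $q_j=\gamma_{b_j}(t)$ in $\Pi$ and let
$B_{j+1}=B_j\setminus E_j$. There are at most $1/\epsilon$ steps.

Let $b\in E_j$. By maximality of $t$, fewer than $\epsilon|B|$ elements
$b'\in B_j$ have $(b|b')>t$. For any other $b'\in B_j$ we have
$|b|-t\le (o|b')_b$, so by (H2) the point $\gamma_b(t)$ is within $\kappa$ of
a geodesic from $b$ to $b'$. It is also within $\kappa$ of $q_j$, whence
$(b|b')_{q_j}\le 2\kappa$. On considering each pair at the first step which
removes one of its entries, we find at most $2\epsilon|B|^2$ exceptions,
together with at most $\epsilon^2|B|^2$ pairs from the final remainder.
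\end{proof}

\begin{lem}\label{seg}
For each $0<\eta\le 1$ there is $0<\eta_1\le\eta$ such that every finite
$B\subseteq G$ has a set of at most $1/\eta_1$ pairs $(p,q)\in X\times X$ with
the following property. Given $w\in X$ and $B'\subseteq B$ with
$|B'|\ge\eta|B|$, one of these pairs has $(w|q)_p\le 10\kappa$ and is such
that at least $\eta_1|B|^2$ pairs $(b,b')\in B'\times B'$ satisfy
\begin{gather*}
(b|q)_w\ge d(w,q)-3\kappa,\\
d(w,q)-d(p,q)-4\kappa\le (b|b')_w\le d(w,q)+2\kappa.
\end{gather*}
\end{lem}
\begin{proof}
Let $\theta=\eta^3/24$ and $\eta_1=\theta^4/24$. Take $\Pi$ and $\Pi'$ from
Lemma \ref{net} with $\epsilon=\eta^2/12$ and $\epsilon=\theta^2/6$
respectively. Our set of pairs is $\Pi\times\Pi'$.

Given $w$, say that $b$ is {\bf behind} a point $q$ if $(b|w)_q\le 3\kappa$,
or equivalently $(b|q)_w\ge d(w,q)-3\kappa$. If $(b|b')_q\le 2\kappa$ then
(H1) shows that $b$ or $b'$ is behind $q$. Thus all pairs from the set of
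elements behind no point of $\Pi$ are exceptional, and this set has size at
most $\eta|B|/2$. So some $p\in\Pi$ has a set $B''\subseteq B'$ of size at
least $\theta|B|$ behind it. At least $\theta^2|B|^2/2$ pairs from $B''$ are
not exceptional for $\Pi'$. Hence for some $q\in\Pi'$ at least
$\theta^4|B|^2/12$ pairs from $B''$ have $(b|b')_q\le 2\kappa$, and by
symmetry $b$ is behind $q$ in at least half of them.

For such a pair, (H1) gives $(b|b')_w\ge d(w,p)-4\kappa$ because both entries
are behind $p$, while $(b|b')_w\le (b|b')_q+d(w,q)\le d(w,q)+2\kappa$. This
proves the displayed inequalities and shows that $d(w,q)\ge d(w,p)-6\kappa$.
As $b$ is behind both $p$ and $q$, (H1) now gives
$(p|q)_w\ge d(w,p)-10\kappa$, that is $(w|q)_p\le 10\kappa$.
\end{proof}

For the next three lemmas we fix a geodesic $\sigma:[0,\ell]\rightarrow X$
from a point $q$ to a point $p$, allowing $\ell=0$. We say that a pair $(u,v)$
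{\bf forks} at $x\in X$ if
\[(u|x)\ge |x|-3\kappa\quad\mbox{and}\quad
|x|-\ell-4\kappa\le (u|v)\le |x|+2\kappa.\]
A {\bf track} is a set of the form
\[T(y,s)=\{x\in X:(x|y)\ge |x|-4\kappa\mbox{ and }
\big||x|-s\big|\le 2\ell+20\kappa\}\]
for $y\in X$ and $s\in\R$. Thus a track is roughly a piece of $\gamma_y$ with
length comparable to $\ell$.

A tree with $n$ leaves has fewer than $n$ branch points. We need this fact in
$X$, without the logarithmic error that comes from approximating by a tree.
The proof uses the farthest point ordering of \cite{gon}.

\begin{lem}\label{count}
For any finite $Y\subseteq G$, the points at which some pair from $Y$ forks
are covered by at most $4|Y|$ tracks.
\end{lem}
\begin{proof}
Order $Y$ by taking any $y_1$, and then choosing $y_i$ from the remaining
elements so as to minimise $\max_{j<i}(y_i|y_j)$. Call this minimum $s(y_i)$
and put $s(y_1)=-\infty$. Then:
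\begin{itemize}
\item[(a)] if $y'$ comes before $y$ then $(y|y')\le s(y)$;
\item[(b)] if $u\in Y$ and $|u|\ge t$ then some $y\in Y$ has $s(y)<t$ and
$(u|y)\ge t$.
\end{itemize}
For (b), take $y=u$ if $s(u)<t$. Otherwise let $i$ be least with
$s(y_i)\ge t$. Then $u$ was a candidate at step $i$, so $(u|y_j)\ge t$ for
some $j<i$.

A {\bf mark} is a pair $(y',s)$ where $y'\in Y$ and $s$ is a real number equal
to $s(y')$ or $|y'|$. For each mark we take the tracks $T(y',s)$ and
$T(\hat y,s)$, where $\hat y$ is the first element of $Y$ with
$(\hat y|y')\ge s-\ell-11\kappa$. Note that $y'$ itself satisfies this
inequality.

Let $(u,v)$ fork at $x$ and put $t=|x|+5\kappa$. If $|u|<t$ then
$x\in T(u,|u|)$. Otherwise take $y$ as in (b), so that $(x|y)\ge |x|-4\kappa$
by (H1). If $s(y)\ge |x|-2\ell-20\kappa$ then $x\in T(y,s(y))$, so we assume
that
\begin{equation}\label{early}
s(y)<|x|-2\ell-20\kappa.
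\end{equation}
We claim that some mark $(y',s)$ has
\begin{equation}\label{mark}
|x|-\ell-6\kappa\le (y|y')\le s<t.
\end{equation}
By (H1) we have $(y|v)\ge |x|-\ell-5\kappa$, so if $|v|<t$ then $(v,|v|)$ will
do. Otherwise apply (b) to $v$, obtaining $y'$, and put $s=s(y')$. The first
inequality in (\ref{mark}) follows from (H1). We cannot have $y'=y$, as this
would give $(u|v)\ge t-\kappa$. Nor can $y'$ come before $y$, by (a) and
(\ref{early}). Thus $y$ comes before $y'$, and (a) gives $(y|y')\le s$.

For this mark $(y|y')>s-\ell-11\kappa$, so $\hat y$ comes no later than $y$.
Moreover $(\hat y|y)\ge s-\ell-12\kappa\ge |x|-2\ell-18\kappa$, so (a) and
(\ref{early}) force $\hat y=y$. Therefore $x\in T(\hat y,s)$.
\end{proof}

To combine several spaces we also need each individual point to be associated
with few tracks. The next lemma is a coarse version of the decomposition of a
tree into heavy paths \cite{st}.

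\begin{lem}\label{list}
Let $Z\subseteq G$ be finite and $0<m\le |Z|$. We can give each $z\in Z$ a
list of at most $2\log(4|Z|/m)$ tracks so that the following holds. If
$(u,v)\in Z\times Z$ forks at $x$, and $(u,v')$ forks at $x$ for at least $m$
elements $v'\in Z$, then $x$ lies in a track on the list of $u$ or on the list
of $v$.
\end{lem}
\begin{proof}
Let $n$ range over those numbers $1,2,4,\ldots$ with $m/2<n\le |Z|$. Let
$t_n(z)$ be the $n$th largest of the numbers $(y|z)$ for $y\in Z$, and put
$N_n(z)=\{y\in Z:(y|z)\ge t_n(z)\}$, so that $|N_n(z)|\ge n$. Let $y_n(z)$ be
an element of $N_n(z)$ at which $t_n$ is largest. The list of $z$ consists of
the tracks $T(z,t_n(z))$ and $T(y_n(z),t_n(z))$.

Given $u,v,x$ as in the statement, the set
$W=\{y\in Z:(y|u)\ge |x|-\ell-10\kappa\}$ has at least $m$ elements. Choose
$n$ with $n\le |W|<2n$. Then $t_n(u)\ge |x|-\ell-10\kappa$, and any two
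subsets of $W$ of size at least $n$ meet. If $t_n(u)\le |x|+10\kappa$ then
$x\in T(u,t_n(u))$, so suppose that $t_n(u)>|x|+10\kappa$.

Put $a=(u|v)$ and $F=N_n(u)\subseteq W$. Each estimate below is an application
of (H1). For $y\in F$ we have $a-\kappa\le (y|v)\le a+\kappa$, so
$t_n(v)\ge a-\kappa$. Every $y\in N_n(v)$ therefore has $(y|u)\ge a-2\kappa$
and lies in $W$. So there is $f\in N_n(v)\cap F$, which shows that
$t_n(v)\le a+\kappa$.

All $y\in F$ have $(y|f)>|x|+9\kappa$. Hence $t_n(f)>|x|+9\kappa$, and the
same is true of $t_n(y^*)$ where $y^*=y_n(v)$. Every $y\in N_n(y^*)$ now has
$(y|u)\ge a-3\kappa$ and lies in $W$, so $N_n(y^*)$ meets $F$. This gives
$(y^*|u)\ge |x|+8\kappa$ and then $(x|y^*)\ge |x|-4\kappa$. Thus
$x\in T(y^*,t_n(v))$.
\end{proof}

Put $R=D+3000\kappa$. We say that $g\in G$ {\bf slides} $\sigma$ if there is a
number $s$ with $|s|\le\ell/50$, called a shift of $g$, such that
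\[d(g\sigma(t),\sigma(t+s))\le R\quad\mbox{for }\ell/10\le t\le 9\ell/10.\]

\begin{lem}\label{class}
The set $G_\sigma=\{g\in G:(o|gq)_{gp}\le 10\kappa\}$ can be partitioned into
classes such that $g^{-1}g'$ slides $\sigma$ whenever $g$ and $g'$ are in the
same class, and such that for any track $T$ the elements $g\in G_\sigma$ with
$gq\in T$ lie in at most $401M$ classes.
\end{lem}
\begin{proof}
Let $h=\ell/100+\kappa$. For $g\in G_\sigma$ put $x=gq$. The class of $g$
records the integer $n=\lfloor |x|/h\rfloor$ and the part in (H3) containing
$\gamma_x(nh)$. On a track $|x|$ varies by at most $400h$, so $n$ takes at
most 401 values. Two points $x,x'$ of the track with the same $n$ have
$(x|x')\ge nh-5\kappa$, so $\gamma_x(nh)$ and $\gamma_{x'}(nh)$ are at most
$11\kappa$ apart by (H2). This gives the bound $401M$.

Now let $g,g'$ be in the same class, with $x=gq$ and $x'=g'q$. Then (H2) gives
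$d(\gamma_x(a),\gamma_{x'}(a))\le D+\kappa$ for $0\le a\le nh$. If
$\ell\le 1000\kappa$ then $d(g\sigma(t),g'\sigma(t))\le 2\ell+2h+D\le R$ for
all $t$, and we take shift 0.

If $\ell>1000\kappa$, take $s=|x|-|x'|$, so that $|s|<h<\ell/50$. As
$(o|gp)_x\ge\ell-10\kappa$, (H2) shows that $g\sigma(t)$ is within $\kappa$ of
$\gamma_x(|x|-t)$ for $0\le t\le 99\ell/100$, and likewise for $g'$. For
$\ell/10\le t\le 9\ell/10$ the number $a=|x'|-t=|x|-(t+s)$ lies in $[0,nh]$.
Therefore $d(g'\sigma(t),g\sigma(t+s))\le D+3\kappa\le R$.
\end{proof}

Now let $G$ act on $r$ spaces $X_i$, each satisfying (H1)--(H3) with its own
constants $\kappa_i,D_i,M_i,R_i$. A {\bf box} $\beta$ is a choice of one
geodesic $\sigma_i$ in each $X_i$, and $P(\beta)$ denotes the set of elements
of $G$ which slide every $\sigma_i$. The next theorem assumes nothing about
the actions.

\begin{thm}\label{geo}
For each $0<\eta\le 1$ there is $C\ge 1$, depending only on $\eta$, $r$ and
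the $M_i$, such that every finite $B\subseteq G$ has a set $\Sigma$ of at most
$C$ boxes with the following properties. Call $Q\subseteq G$ a {\bf block} if
$Q^{-1}Q\subseteq P(\beta)$ for some $\beta\in\Sigma$. Let $K\ge 1$ and let
$Z\subseteq G$ have $|Z|\le K|B|$.

(i) The set of $g\in G$ with $|gB\cap Z|\ge\eta|B|$ is covered by at most
\[C\,\frac{|Z|}{|B|}\,(\log 2K)^{r-1}\]
blocks.

(ii) We can give each $z\in Z$ a list of at most $C(\log 2K)^r$ blocks so
that, whenever $B'\subseteq B$ has $|B'|\ge\eta|B|$ and $gB'\subseteq Z$, some
block containing $g$ is on the list of $gb$ for at least $|B|/C$ elements
$b\in B'$.
\end{thm}
\begin{proof}
First let $r=1$. For each pair $(p,q)$ in Lemma \ref{seg}, put a geodesic from
$q$ to $p$ in $\Sigma$. The classes of Lemma \ref{class} are then blocks. If
$|B'|\ge\eta|B|$ and $gB'\subseteq Z$, we apply Lemma \ref{seg} with
$w=g^{-1}o$ and translate by $g$. This gives $\sigma\in\Sigma$ such that
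\begin{equation}\label{fork}
g\in G_\sigma\mbox{ and at least }\eta_1|B|^2\mbox{ pairs from }gB'
\mbox{ fork at }gq.
\end{equation}

For (i) we use random sampling in the manner of \cite{cs}. Fix $\sigma$ and
suppose that $n$ elements $g$ from different classes satisfy (\ref{fork}),
where $gB'=gB\cap Z$. Let $Y_1,Y_2$ be independent random subsets of $G$, each
containing every element independently with probability $1/|B|$, and put
$Y=Z\cap(Y_1\cup Y_2)$. Each $Y_i$ meets $gB$ with probability more than
$1/2$. Given that it does, a uniformly chosen element of $Y_i\cap gB$ is
uniformly distributed on $gB$. So with probability at least $\eta_1/4$ some
pair from $Y$ forks at $gq$. By Lemmas \ref{count} and \ref{class} this
happens for at most $1604M|Y|$ of our $n$ elements. Taking expectations gives
$n\eta_1/4\le 3208M|Z|/|B|$, and summing over $\sigma$ proves (i).

For (ii) put $m=\eta_1|B|/2$. We can assume that $|Z|\ge m$, or there is
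nothing to prove. For each $\sigma$ apply Lemma \ref{list}, and list for $z$
all the classes that Lemma \ref{class} associates with the tracks of $z$.
These lists have the required size. Given $g$ as in (\ref{fork}), discard the
forking pairs $(u,v)$ whose first entry is the first entry of fewer than $m$
of them. At least $\eta_1|B|^2/2$ pairs remain, and for each of these the
class of $g$ is on the list of $u$ or of $v$. An element of $gB'$ is in at
most $2|B|$ pairs, so the class of $g$ is on the lists of at least
$\eta_1|B|/4$ elements of $gB'$.

For $r>1$, apply the case just proved to $X_1$, obtaining a constant $C_1$,
and apply the theorem inductively to $X_2,\ldots ,X_r$ with $1/C_1$ in place
of $\eta$. Let $\Sigma$ be the product of the two sets of boxes, so that the
intersection of a block for $X_1$ with a block for $X_2,\ldots ,X_r$ is a
block. We get (ii) by listing all intersections from the two lists and using
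the two statements in turn.

For (i), given a block $Q$ for $X_1$, let $Z_Q$ be the set of $z\in Z$ having
$Q$ on their list. Then $\sum_Q|Z_Q|\le C_1|Z|\log 2K$. Each $g$ with
$|gB\cap Z|\ge\eta|B|$ lies in some $Q$ for which $|gB\cap Z_Q|\ge |B|/C_1$.
We now apply (i) for $X_2,\ldots ,X_r$ to each $Z_Q$, intersect the resulting
blocks with $Q$, and sum over $Q$.
\end{proof}

It remains to understand the sets $P(\beta)$. Call an element {\bf balanced}
for $\beta$ if it is obtained by substituting elements of $P(\beta)$ into a
word of length at most 20 having exponent sum zero in each variable.

\begin{lem}\label{bal}
If $w$ is balanced for $\beta$ and $\sigma_i$ has length $\ell$ then $w$ moves
$\sigma_i(t)$ by at most $20R_i$ whenever $3\ell/10\le t\le 7\ell/10$.
\end{lem}
\begin{proof}
Fix a shift for each element used, and give its inverse the opposite shift.
The shifts of the letters add up to zero, so their partial sums have modulus
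at most $10\ell/50$. On applying the letters one at a time, the parameter
therefore stays in $[\ell/10,9\ell/10]$ and returns to $t$. Each letter
contributes an error of at most $R_i$.
\end{proof}

\begin{lem}\label{nil}
If the action on the product is uniformly proper then there is $N_0$ such that
each $P(\beta)$ is covered by $N_0$ left cosets of a finitely generated
nilpotent subgroup of class at most 2.
\end{lem}
\begin{proof}
The set $P=P(\beta)$ contains the identity and is finite by properness. Let
$\Omega$ be the set of elements which move the midpoint of each $\sigma_i$ by
at most $20R_i$, so that $|\Omega|\le N$ with $N$ independent of $\beta$. Let
$W$ be the set of commutators $[x,y]$ for $x,y\in P^{-1}P$. By Lemma \ref{bal}
we have $gWg^{-1}\subseteq\Omega$ for all $g\in P$. So conjugation by elements
of $P$ gives at most $N^N$ different maps from $W$ to $\Omega$.

Let $H$ be generated by those elements of $P^{-1}P$ which centralise $W$. If
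$g$ and $g'$ give the same map then $g^{-1}g'\in H$. The commutator of any two
generators of $H$ is in $W$, hence is central in $H$, so $H$ has class at most
2.
\end{proof}

\begin{thm}\label{cos}
Let $G$ be in $\HH_r$ and $0<\eta\le 1$. There is $C$ such that every finite
$B\subseteq G$ has a set of at most $C$ finitely generated nilpotent
subgroups, of class at most 2, for which statements (i) and (ii) of Theorem
\ref{geo} hold with left cosets of these subgroups in place of blocks.
\end{thm}
\begin{proof}
A block lies in a left translate of some $P(\beta)$, so when $G=G_0$ this
follows from Theorem \ref{geo} and Lemma \ref{nil}. In general let $G_0$ have
index $j$, and let $a_0$ and $b_0$ run over representatives of its left and
right cosets respectively. Put $B_0=Bb_0^{-1}\cap G_0$ and
$Z_0=a_0^{-1}Zb_0^{-1}\cap G_0$. Whenever $|B_0|\ge\eta|B|/j$, apply the
result for $G_0$ to $B_0$ and $Z_0$, with $\eta/j$ and $jK/\eta$ in place of
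$\eta$ and $K$.

If $|B'|\ge\eta|B|$ and $gB'\subseteq Z$, write $g=a_0g_0$ with $g_0\in G_0$.
For some $b_0$ the set $B_0'=B'b_0^{-1}\cap G_0$ has size at least
$\eta|B|/j$, and $g_0B_0'\subseteq Z_0$. So both statements follow on
translating cosets by $a_0$ and taking the union over the at most $j^2$ pairs
$(a_0,b_0)$.
\end{proof}

Our main result follows at once.

\begin{co}\label{main}
For $G$ in $\HH_r$ there is a constant $C$ such that the following hold for
all finite non-empty $A,B\subseteq G$.

(a) There are at most $C$ nilpotent subgroups, depending only on $B$, such
that if $|AB|\le K|B|$ then $A$ is covered by at most $CK(\log 2K)^{r-1}$ of
their left cosets.

(b) If $m$ is the largest size of the intersection of $A$ with a coset of a
nilpotent subgroup then
\[|AB|\ge\frac{|A||B|}{Cm\,(\log (2|A|/m))^{r-1}}.\]

(c) If $|A^3|\le K|A|$ then $A$ is covered by at most $CK(\log 2K)^{r-1}$ left
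cosets of one nilpotent subgroup.
\end{co}
\begin{proof}
For (a) take $Z=AB$ and $\eta=1$ in Theorem \ref{cos}. For (b) let
$K=|AB|/|B|$. We can assume that $K\le |A|/m$, and (a) gives
$|A|/m\le CK(\log 2K)^{r-1}$.

For (c), apply (a) with $B=A^2$ to cover $A$ by
$n\le C(|A^3|/|A^2|)(\log 2K)^{r-1}$ cosets. One of them, say $aH$, meets $A$
in a set $S$ of size at least $|A|/n$. If $x,x'\in A$ and $xaH\ne x'aH$ then
$xS$ and $x'S$ are disjoint subsets of $A^2$. Hence $A$ meets at most
$n|A^2|/|A|\le CK(\log 2K)^{r-1}$ left cosets of $aHa^{-1}$.
\end{proof}

\section{Groups with sharp product growth}

The class $\HH_r$ is closed under passing to subgroups and to finite index
overgroups. A proper cobounded action is uniformly proper, and hyperbolic
spaces of bounded geometry have finite asymptotic dimension \cite{roe}. So
$\HH_r$ contains the cocompact lattices in a product of $r$ factors, each a
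rank one simple Lie group or the automorphism group of a regular locally
finite tree, and $\HH_1$ contains the hyperbolic groups. In a hyperbolic group
a coset of a nilpotent subgroup meets the ball of radius $n$ in $O(n+1)$
elements, so Corollary \ref{main}(b) contains the inequality of \cite{sy}
quoted in the introduction.

\begin{lem}\label{tors}
Let $G$ be in $\HH_r$. The torsion subgroups of $G$ have bounded order, every
element of infinite order in $G_0$ is loxodromic on some $X_i$, and finitely
generated nilpotent subgroups of $G$ are virtually abelian.
\end{lem}
\begin{proof}
If a group of isometries of a hyperbolic space has no loxodromic element then,
by the Bochi type inequality of \cite{bf}, each of its finite subsets moves
some point by at most a fixed multiple of the hyperbolicity constant. Uniform
properness therefore bounds the order of a subgroup of $G_0$ having no element
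that is loxodromic on any $X_i$. This gives the first two statements. A
finitely generated nilpotent subgroup of $G_0$ which is not virtually abelian
contains the integer Heisenberg group. The centre of that group is distorted,
so it cannot be loxodromic on any $X_i$.
\end{proof}

A torsion free nilpotent group which is virtually abelian is abelian. Thus if
$G$ is virtually torsion free, we can choose $G_0$ so that the subgroups in
Corollary \ref{main} are abelian.

\begin{prop}
The mapping class group of an orientable surface of finite type is in $\HH_r$
for some $r$. Hence it satisfies Corollary \ref{main} with abelian subgroups.
\end{prop}
\begin{proof}
By \cite{bbf} a finite index subgroup $G_0$, which we can take to be torsion
free, acts on finitely many quasi-trees so that the orbit map $g\mapsto go$
into their product $X$ is a quasi-isometric embedding. Quasi-trees are
hyperbolic with asymptotic dimension at most 1. We must check uniform
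properness, the issue being the points far from the orbit.

By \cite{hhp} the group $G_0$ acts properly and coboundedly on an injective
metric space $E$. Fix $e_0\in E$ and choose $L$ so that
$d(ge_0,g'e_0)\le Ld(go,g'o)+2L$ for all $g,g'\in G_0$. For $x\in X$ and
$e\in E$ put
\[f_x(e)=L+\inf_{g\in G_0}\big(d(e,ge_0)+Ld(go,x)\big).\]
Then $f_x(e)+f_x(e')\ge d(e,e')$, and the map $x\mapsto f_x$ is equivariant
and $L$-Lipschitz for the supremum distance. Now Dress's retraction (see
\cite{lan} Section 3) sends the functions $f$ with $f(e)+f(e')\ge d(e,e')$ to
the injective hull of $E$, which is $E$ itself. It does not increase distances
and it commutes with isometries. So there is an equivariant $L$-Lipschitz map
from $X$ to $E$, and uniform properness passes from $E$ to $X$.
\end{proof}

Right-angled Artin groups embed in mapping class groups \cite{clm}, and
finitely generated Coxeter groups virtually embed in right-angled Artin groups
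\cite{hw}. The same conclusion therefore holds for them.

Theorem \ref{geo} is also useful without uniform properness, particularly for
trees. A tree satisfies (H1) and (H2) for every $\kappa>0$. Put
$\lambda=12\kappa$ and partition the tree according to
$n=\lfloor |x|/\lambda\rfloor$ and, when $n\ge 1$, the point
$\gamma_x((n-1)\lambda)$. This gives (H3) with $D=4\lambda$ and $M=2$. So for
a simplicial tree we can and do arrange that $20R<1/4$. If the action has no
inversions then an element which moves a point by less than $1/2$ fixes any
vertex nearest to that point.

\begin{thm}\label{sl2}
Let $G$ be a finitely generated subgroup of $SL(2,\C)$. Then for some $r$ the
conclusions of Corollary \ref{main} hold with metabelian subgroups in place of
nilpotent ones. If the entries of $G$ are $S$-integers of a number field,
where $S$ contains the archimedean places, then we can take $r=|S|$.
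\end{thm}
\begin{proof}
Let $\Lambda$ be the finitely generated ring generated by the entries of $G$
and let $F$ be its field of fractions. Take a normal projective variety over
$\Q$ with function field $F$. The generators of $\Lambda$ have poles along
finitely many prime divisors, and an element of $\Lambda$ with no pole along
any of these is algebraic over $\Q$. The group $G$ acts without inversions on
the tree of each of the corresponding discrete valuations \cite{ser}.

Next let $\phi$ be the quotient map of $\Lambda\otimes\Q$ by a maximal ideal.
Its image is a number field, and it is injective on the algebraic elements
because these form a field. The image of $\Lambda$ consists of $S$-integers
for some finite set $S$ of places containing the archimedean ones. For each
$v\in S$, the group $G$ acts through $\phi$ on the hyperbolic plane,
hyperbolic 3-space or a tree. We use all of the spaces described so far. In
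the case given at the end of the statement we need only those for $v\in S$.

Let $w$ be balanced for some box. By Lemma \ref{bal} it fixes a vertex in each
tree of the first kind, so its trace is algebraic. It moves a point of each of
the other spaces by a bounded amount, so $|\phi(\mathrm{tr}\,w)|_v$ is bounded
for all $v\in S$. Only finitely many $S$-integers satisfy these bounds. Hence
$\mathrm{tr}\,w$ lies in a finite set $\Theta$ which does not depend on the
box.

It follows that the polynomial
\[\prod_{\tau\in\Theta}
\big(\mathrm{tr}\,[x_0^{-1}x_1x_0^{-1}x_2,\,x_0^{-1}x_3]-\tau\big),\]
whose degree in the matrix entries is at most $k=12|\Theta|$, vanishes when
all $x_i$ are in $P(\beta)$. Let $V\subseteq SL(2,\C)$ be the common zero set
of the polynomials of degree at most $k$ that vanish on $P(\beta)$. On
treating one variable at a time, we see that our polynomial vanishes when all
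$x_i$ are in $V$. By B\'ezout's theorem $V$ has at most $k^4$ irreducible
components.

Let $V_0$ be a component containing some $g_0\in P(\beta)$, and put
$U=g_0^{-1}V_0$. As $U$ is irreducible and contains the identity, we have
$\mathrm{tr}\,[u_1u_2,u_3]=2$ for all $u_i\in U$. This means that $u_1u_2$ and
$u_3$ have a common fixed point on the projective line, and in particular so
do any two elements of $U$. Non-central elements have at most two fixed
points. So if $U$ had no global fixed point, there would be $u_1,u_2,u_3\in U$
with fixed sets $\{\xi_1,\xi_2\}$, $\{\xi_2,\xi_3\}$ and $\{\xi_1,\xi_3\}$ for
distinct $\xi_i$. But then $u_1u_2$ fixes neither $\xi_1$ nor $\xi_3$, a
contradiction.

Thus $P(\beta)$ is covered by at most $k^4$ left cosets of point stabilisers
in $G$, and these are metabelian. Part (a) now follows from Theorem \ref{geo},
and (b) and (c) follow from (a) as before.
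\end{proof}

For instance the bound for $SL(2,\Z[1/p])$ is $CK\log 2K$. Metabelian
subgroups are needed in (a). Indeed the Baumslag-Solitar group $BS(1,4)$ lies
in $SL(2,\Z[1/2])$ and is amenable, so each of its finite subsets $A$ has
$|AB|\le 2|B|$ for some $B$.

\begin{prop}\label{tree}
Let $G$ act without inversions on a simplicial tree, with no non-trivial
element fixing a path of three edges. Let $\EE$ consist of the vertex
stabilisers and the stabilisers of axes of loxodromic elements. Then the
conclusions of Corollary \ref{main} hold with $r=1$, an absolute constant $C$,
and members of $\EE$ in place of nilpotent subgroups.
\end{prop}
\begin{proof}
By Theorem \ref{geo} it is enough to show that the set $P$ of elements sliding
a geodesic $\sigma$ of length $\ell$ lies in a member of $\EE$. If
$\ell\le 12$ then $P$ moves the midpoint by less than $1/2$, so it fixes a
vertex. If $\ell>12$ then by Lemma \ref{bal} a commutator of two elements of
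$P$ fixes two vertices at distance more than 3, so $\langle P\rangle$ is
abelian. If this group has a loxodromic element then it preserves the axis of
that element. If not then it is trivial, or it preserves the bounded fixed
subtree of a non-trivial element, and either way it fixes a vertex.
\end{proof}

This applies to the setting of \cite{but}, a free product of arbitrary groups.
There we obtain $|AB|\ge |A||B|/(Cm)$, where $m$ is the largest number of
elements of $A$ in a coset of a subgroup which is conjugate to a factor,
infinite cyclic or infinite dihedral.

We finish this section with triple products, for which we need two lemmas.

\begin{lem}\label{big}
Let $E$ be a subgroup of any group, let $A$ be a finite set not contained in
$E$, and let $S=A\cap aE$. Then for some $y\notin E$ there is a left coset of
$E\cap yEy^{-1}$ containing at least $|S|^2/|A^3|$ elements of $A$.
\end{lem}
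\begin{proof}
Suppose that $y=xa\notin E$ for some $x\in A$. The map $(s,s')\mapsto sxs'$
from $S\times S$ to $A^3$ has a fibre of size at least $|S|^2/|A^3|$. If
$sxs'=s_1xs_1'$ then $s_1^{-1}s\in E\cap yEy^{-1}$, so the first entries in
this fibre, which are distinct, lie in one coset. Otherwise
$A\subseteq Ea^{-1}$, so $a\notin E$ and all of $S$ lies in one left coset of
$E\cap aEa^{-1}$.
\end{proof}

Say that $G$ has {\bf small centralisers} if every finitely generated subgroup
which centralises an element of infinite order is virtually nilpotent.

\begin{lem}\label{mal}
Let $G$ be in $\HH_r$ and have small centralisers. There is $N$ bounding the
orders of finite subgroups, and a conjugation invariant family $\EE$ of
self-normalising, locally virtually nilpotent subgroups, such that distinct
members of $\EE$ share at most $N$ elements and every infinite finitely
generated nilpotent subgroup lies in a member of $\EE$.
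\end{lem}
\begin{proof}
Let $N$ be the bound on torsion subgroups in Lemma \ref{tors}. Call two
elements of infinite order equivalent if they have non-zero powers which
commute. This relation is transitive, because two elements centralising an
element of infinite order generate a virtually abelian group by Lemma
\ref{tors}. Let $\EE$ consist of the stabilisers $E$ under conjugation of the
equivalence classes $\mathcal C$. In an infinite finitely generated nilpotent
subgroup all elements of infinite order are equivalent, so the subgroup lies
in some $E$.

For each $i$, those elements of $\mathcal C\cap G_0$ which are loxodromic on
$X_i$ all have the same two fixed points at infinity. A finite index subgroup
$E_0$ of $E\cap G_0$ fixes all of these points. Take $z\in\mathcal C\cap E_0$
and $g\in E_0$, and choose $k\ge 1$ so that $z^k$ commutes with
$z'=gz^kg^{-1}$. If $y=z'z^{-k}$ had infinite order then it would be in
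$\mathcal C$ and be loxodromic on some $X_i$. The Busemann quasicharacter at a
fixed point of $y$ is a homogeneous quasimorphism on $E_0$ which is non-zero
on loxodromic elements (see \cite{ccmt} Section 3). But it is conjugation
invariant and additive on commuting elements, so it vanishes at $y$. Thus $y$
has finite order and $g$ centralises a non-zero power of $z$.

It follows that $E_0$, and hence $E$, is locally virtually nilpotent. By Lemma
\ref{tors} again, $\mathcal C$ is exactly the set of elements of infinite
order in $E$. So $E$ is self-normalising, and distinct members of $\EE$ meet
in a torsion subgroup.
\end{proof}

\begin{thm}\label{dich}
For $G$ in $\HH_r$ the following are equivalent.

(a) $G$ has Helfgott type growth for some $\delta>0$.

(b) $G$ has small centralisers.

(c) There is $c>0$ such that $|A^3|\ge c|A|^2/(\log 2|A|)^{2r}$ whenever
$\langle A\rangle$ is not virtually nilpotent.
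\end{thm}
\begin{proof}
That (a) implies (b) is Proposition 4.2 of \cite{but}, and (c) clearly implies
(a). Assume (b), take $N$ and $\EE$ from Lemma \ref{mal}, and let $|A|=n$.

Apply statement (ii) of Theorem \ref{cos} with $B=A$, $Z=A^3$, $K=n^2$ and
$\eta=1$. We get a constant $C$, at most $C$ subgroups $H$, and for each
$z\in A^3$ a first list, made up of left cosets. Apply it again to $A^{-1}$
and $Z^{-1}$ with $\eta=1/(2C)$ and take inverses. We get a constant $C'$, at
most $C'$ subgroups $H'$, and for each $z$ a second list, made up of right
cosets.

Fix $x\in A$. For at least $n^2/C$ pairs $(a,b)\in A\times A$, the element
$ax$ lies in a coset on the first list of $axb$. At least $n/(2C)$ elements
$b$ occur in at least $n/(2C)$ of these pairs. On using the second statement
for each such $b$, we find at least $n^2/(2CC')$ of these pairs for which $xb$
also lies in a coset on the second list of $axb$. If two such pairs $(a,b)$
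and $(a_1,b_1)$ have the same product and use the same two cosets then
\[a_1^{-1}a=(xb_1)(xb)^{-1}\in xHx^{-1}\cap H'.\]
So if for some $x\in A$ all the groups $xHx^{-1}\cap H'$ have order at most
$N$, we obtain
\[n^2/(2CC')\le NCC'(\log 2n^2)^{2r}|A^3|,\]
which gives (c).

Otherwise each $x\in A$ has $|xHx^{-1}\cap H'|>N$ for some $H$ and $H'$. These
subgroups are then infinite and lie in unique members $E$ and $E'$ of $\EE$,
with $xEx^{-1}=E'$. As $E$ is self-normalising, the pair $(H,H')$ determines
the coset $xE$. Hence some such coset contains at least $n/(CC')$ elements of
$A$. Since $A\not\subseteq E$, Lemma \ref{big} gives
$|A^3|\ge n^2/(N(CC')^2)$.
\end{proof}

\begin{co}
An irreducible cocompact lattice in $PSL(2,\R)^r$ has Helfgott type growth for
every $\delta<1$.
\end{co}
\begin{proof}
It is in $\HH_r$ and projects injectively to $PSL(2,\R)$, where non-trivial
elements have abelian centralisers.
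\end{proof}

\section{Groups with slower product growth}

We first show that the bound in Corollary \ref{main}(a) cannot be improved for
any $r$, even when $A=B$.

\begin{prop}
Let $G$ be the direct product of $r$ free groups of rank 2, which is in
$\HH_r$. There is $c>0$, and there are finite sets $A$ with $K=|A^2|/|A|$
arbitrarily large, such that any covering of $A$ by left cosets of $k$
nilpotent subgroups uses at least $ck^{-2}K(\log 2K)^{r-1}$ cosets.
\end{prop}
\begin{proof}
Let the length of an element be the sum of the word lengths of its
coordinates, and let $A$ be the ball of radius $n$. Up to constant factors
$|A|$ is $n^{r-1}3^n$ and $K$ is $3^n$, so $|A|$ has the order of
$K(\log 2K)^{r-1}$.

Suppose that $h$ has length $L$ and that $a$ and $ah$ are in $A$. Write
$h=h'h''$ and $a=a'(h')^{-1}$, where $h'$ is the part of $h$ which cancels in
$ah$. There are at most $(L+1)^r$ choices for $h'$, and $a'$ has length at
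most $n-L/2$. Increasing the radius of a ball by 1 at least triples its size,
so there are at most $(L+1)^r3^{-L/2}|A|$ such elements $a$.

A nilpotent subgroup $H$ has cyclic projections, so it has at most $(2L+1)^r$
elements of length $L$. On summing over $L$, we see that at most $C_0|A|$
pairs from $A$ lie in a common left coset of $H$, where $C_0$ depends only on
$r$. In any covering, the cosets of one of the $k$ subgroups cover at least
$|A|/k$ elements. By the Cauchy-Schwarz inequality there are at least
$|A|/(C_0k^2)$ of these cosets.
\end{proof}

Theorem \ref{dich} says that within $\HH_r$ one positive exponent $\delta$
gives all $\delta<1$. This fails for groups in general, which answers Question
1 of \cite{but}. For an odd prime $p$, let $L_p$ be the group of invertible
affine maps of $\Z/p\Z$, of order $p(p-1)$, and let $T_p$ be the stabiliser of
0. With $t_p$ of order 2, put
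\[G_p=L_p*_{T_p}(T_p\times\langle t_p\rangle).\]

\begin{thm}
The free product $\Gamma$ of the groups $G_p$ over all odd primes has Helfgott
type growth for $\delta=1/7$, but not for any $\delta>1/2$.
\end{thm}
\begin{proof}
The set $A=L_p\cup\{t_p\}$ generates $G_p$, which contains a non-abelian free
group. As $t_p$ centralises $T_p$ we have $|L_pt_pL_p|\le p|L_p|$, and each of
the other seven kinds of product in $A^3$ has at most $|L_p|$ elements. So
$|A^3|\le (p+7)|A|$ while $|A|>p(p-1)$, which rules out $\delta>1/2$.

Regard $\Gamma$ as the fundamental group of a tree of groups. A central vertex
with trivial group is joined to a vertex with group $L_p$ for each $p$, and
that vertex is joined by an edge with group $T_p$ to a vertex with group
$T_p\times\langle t_p\rangle$. Call the vertices of these last two kinds in
the Bass-Serre tree large and small respectively. A non-trivial affine map
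fixes at most one point, so a non-trivial element of $\Gamma$ fixes at most
one edge at any large vertex. Every edge has a large endpoint, so Proposition
\ref{tree} applies. The members of $\EE$ are finite, infinite cyclic or
infinite dihedral.

Let $E\in\EE$ and $y\notin E$, and put $J=E\cap yEy^{-1}$. If $E$ is the
stabiliser of an axis then $J$ preserves two different axes, so $|J|\le 2$. If
$E$ is the stabiliser of a small vertex then $J$ fixes a path passing through
a large vertex, so it is trivial. In the remaining cases $J$ fixes an edge, so
it lies in the stabiliser of a small vertex.

Now suppose that $\langle A\rangle$ is not virtually nilpotent, so that $A$
lies in no member of $\EE$. By Proposition \ref{tree} with $B=A$, a coset of
some $E\in\EE$ contains $m\ge |A|^2/(C|A^3|)$ elements of $A$. By Lemma
\ref{big}, a coset of some $J$ as above contains $m'\ge m^2/|A^3|$ elements of
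$A$. Either $m'\le 2$, or these elements lie in a coset of the stabiliser of a
small vertex, in which case a second use of Lemma \ref{big} gives
$(m')^2\le |A^3|$. In both cases $m^2\le 2|A^3|^{3/2}$. Therefore
$|A|^4\le 2C^2|A^3|^{7/2}$, that is $|A^3|\ge c|A|^{8/7}$.
\end{proof}

We end with some questions which our methods leave open.

\medskip\noindent
1. Given $A$ and $B$ in Corollary \ref{main}(a), can the boundedly many
subgroups be replaced by one, with the same number of cosets? We have shown
this only for sets of small tripling.

\medskip\noindent
2. Can the logarithm in Theorem \ref{dich}(c) be removed? In particular, does
an irreducible cocompact lattice in $PSL(2,\R)\times PSL(2,\R)$ have Helfgott
type growth with $\delta=1$?

\medskip\noindent
3. Does Theorem \ref{sl2} extend, with virtually soluble subgroups, to
$SL(3,\Z)$ or to all finitely generated linear groups?

\medskip\noindent
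4. The group $\Gamma$ is not finitely generated and has torsion. Is there a
finitely generated group, or a torsion free group, whose exponents of Helfgott
type growth have supremum strictly between 0 and 1?

\end{document}
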